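\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sH}{{\mathfrak H}}
\newcommand{\sG}{{\mathfrak G}}
\newcommand{\sK}{{\mathfrak K}}
\newcommand{\sL}{{\mathfrak L}}
\newcommand{\sS}{{\mathfrak S}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\tL}{{\widetilde L}}
\newcommand{\tK}{{\widetilde K}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\hK}{{\widehat K}}
\newcommand{\e}{\varepsilon}
\newcommand{\res}{\!\upharpoonright}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
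\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Scattering Theory for Open Quantum Systems\\
with Coupling of Infinite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A Hamiltonian $\tL$ in $\sH\oplus\sG$ induces energy dependent
pseudo-Hamiltonians $A(\mu)$ in $\sH$. For couplings of finite rank, Behrndt,
Malamud and Neidhardt proved that the scattering matrix of the closed system
satisfies $\tS(\mu)=\tS_\mu(\mu)$, where $\tS_\mu$ is the scattering matrix of
a self-adjoint dilation of $A(\mu)$. We treat couplings of infinite rank.
First, for a.e.\ pair $(\lambda,\mu)$ we identify $\tS_\mu(\lambda)$ with the
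scattering matrix of the closed system in which the energy of the subsystem
$\sH$ is shifted by $\mu-\lambda$. The only assumption is that the wave
operators of the shifted systems exist. Next we prove $\tS(\mu)=\tS_\mu(\mu)$,
in the sense of Lebesgue points, for compact resolvent differences which are
locally of trace class. This covers quantum transmitting Schr\"odinger
operators in every dimension. Finally we show that the identity fails in every
symmetrically normed ideal larger than the trace class, even if all scattering
systems involved are complete and $\tS_\mu(\lambda)$ is jointly continuous.
\end{abstract}

\section{Introduction}

A quantum system which exchanges particles with its environment can be
described in two ways. One may use the Hamiltonian $\tL$ of the closed system,
a self-adjoint operator in the orthogonal sum $\sL=\sH\oplus\sG$ of the state
spaces of the inner system and of the environment. Or one may eliminate the
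environment by setting
\[
 P(\tL-\mu)^{-1}\res_\sH=(A(\mu)-\mu)^{-1},\qquad\mu\in\C_+,
\]
where $P$ is the orthogonal projection onto $\sH$. The maximal dissipative
operators $A(\mu)$ are called pseudo-Hamiltonians, and they form the \v{S}traus
family of $\tL$. In practice $\mu$ is often frozen at a real value. A
self-adjoint dilation $\tK_\mu$ of the single operator $A(\mu)$, a so-called
quasi-Hamiltonian, then takes the place of $\tL$.

Behrndt, Malamud and Neidhardt \cite{BMN} compared the scattering theories of
the two descriptions. Let $L_0=A_0\oplus T_0$ be a decoupled Hamiltonian in
$\sH\oplus\sG$ and let $K_0=A_0\oplus(-i\frac{d}{dx})$. Denote the scattering
matrices of $\{\tL,L_0\}$ and $\{\tK_\mu,K_0\}$ by $\{\tS(\lambda)\}$ and
$\{\tS_\mu(\lambda)\}$. Their main result \cite[Theorem~4.8]{BMN} is
\begin{equation}\label{diag}
 \tS(\mu)=\tS_\mu(\mu)\qquad\text{for a.e. }\mu\in\R.
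\end{equation}
It is proved for couplings of two symmetric operators with finite deficiency
indices, so that
\begin{equation}\label{D}
 D:=(\tL-i)^{-1}-(L_0-i)^{-1}
\end{equation}
has finite rank. For block operator matrices with an additive trace class
coupling, the channel scattering matrices had been recovered from dissipative
and Lax--Phillips scattering systems by Behrndt, Neidhardt and Rehberg
\cite{BNR}. The Weyl function formula for the scattering matrix, on which
\cite{BMN} rests, was later extended to pairs of self-adjoint extensions with
trace class resolvent difference \cite{BMN17}. These are the closest results
known to us. They do not cover the basic example of a bounded region in $\R^3$
coupled to its exterior, where $D$ is not of trace class.

In the first part of this paper nothing is assumed about $D$. We introduce the
\emph{detuned} Hamiltonians
\begin{equation}\label{detuned}
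 \tL_\e:=\tL-\e P,\qquad L_{0,\e}:=(A_0-\e)\oplus T_0,\qquad\e\in\R,
\end{equation}
in which a constant potential acts on the inner system. The quasi-Hamiltonians
arise from them by a change of variables: if $\int^\oplus\tL_\e\,d\e$ is
diagonalized with spectral variable $\mu$, then the fibres of the commuting
operator $\int^\oplus(\tL_\e+\e)\,d\e$ are dilations of the $A(\mu)$, see
Theorem~\ref{dilation}. From this we deduce in Theorem~\ref{twovar} that the
scattering matrices $\{S^\e(\mu)\}$ of $\{\tL_\e,L_{0,\e}\}$ satisfy
\begin{equation}\label{offdiag}
 \tS_\mu(\lambda)=S^{\lambda-\mu}(\mu)\qquad\text{for a.e. }(\lambda,\mu)\in\R^2,
\end{equation}
as soon as the detuned wave operators exist for a.e.\ $\e$. So the whole
scattering matrix of a quasi-Hamiltonian, and not just one of its values,
belongs to closed systems which are semibounded if $\tL$ is. For finite rank,
\eqref{offdiag} can be read off from the formulas in \cite{BMN}; our proof uses
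no stationary formula. In this generality we obtain the wave operators of
$\{\tK_\mu,K_0\}$ only as limits in the mean with respect to $\mu$.

Relation \eqref{diag} is the restriction of \eqref{offdiag} to a null set. To
make it independent of representatives we interpret $\tS_\mu(\mu)$ as the value
of $\tS_\mu(\cdot)$ at a Lebesgue point. In Theorem~\ref{main} we prove
\eqref{diag} in this stronger sense, with explicit dilations and with wave
operators in the usual sense, under the condition
\begin{equation}\label{loc}
 D\in\sS_\infty,\qquad DE_{L_0}(\Delta)\in\sS_1\quad
 \text{for every bounded interval }\Delta.
\end{equation}
This holds if $D\in\sS_1$, and it holds for the above example in every
dimension.

One might hope that \eqref{diag} is true whenever both sides make sense.
Theorem~\ref{counter} disproves this. In every symmetrically normed ideal
$\sS_\Phi\neq\sS_1$ there is a $D$ for which the scattering systems are
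complete and $\tS_\mu(\lambda)$ is continuous on $\R^2$, but $\tS(\mu)=I$ and
$\tS_\mu(\mu)=-I$. Hence $\sS_1$ is the only such ideal for which \eqref{diag}
is valid.

Section~\ref{s2} contains the construction of the dilations and
Section~\ref{s3} the proof of \eqref{offdiag}. In Section~\ref{s4} we prove
\eqref{diag} under \eqref{loc} and apply it to Schr\"odinger operators. The
counterexample is given in Section~\ref{s5}.

\medskip\noindent
{\bf Notations.} Hilbert spaces are separable and scalar products are linear in
the first entry. $[\cH,\sH]$ denotes the bounded operators, $\sS_\infty$ the
compact operators and $\sS_p$ the Schatten classes, with norms $\|\cdot\|_p$.
An operator $B$ is dissipative if $\im(Bf,f)\le0$. The spectral measure of
$H=H^*$ is $E_H$, and $P^{ac}(H)$ is the projection onto its absolutely
continuous subspace. We write
$W_\pm(H,H_0)=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}P^{ac}(H_0)$ and call
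$\{H,H_0\}$ a complete scattering system if these limits exist and have range
$\ran P^{ac}(H)$. The scattering operator is $W_+^*W_-$. Further, $Q=I-P$,
$p_w(\mu)=\pi^{-1}|\mu-w|^{-2}\im w$ is the Poisson kernel, and
$\widehat g(\lambda)=(2\pi)^{-1/2}\int e^{-i\lambda x}g(x)\,dx$. We freely use
that operators which commute with, or intertwine, multiplication by the free
variable in direct integrals are decomposable \cite[Chapter~7]{BS}.

\section{\v{S}traus families and self-adjoint dilations}\label{s2}

In this section $\tL$ is an arbitrary self-adjoint operator in
$\sL=\sH\oplus\sG$.

\subsection{The \v{S}traus family and spectral averaging}\label{s21}

For $z,w\in\C_+$ the operator $\tL-zP-wQ$ has a bounded inverse of norm at most
$1/\min\{\im z,\im w\}$. Such two-variable resolvents are familiar from the
theory of Nevanlinna functions of several variables \cite{ATY}. Put
\[
 F(z,w):=P(\tL-zP-wQ)^{-1}\res_\sH .
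\]
This function is holomorphic on $\C_+^2$ and satisfies the resolvent identity
in $z$. For $f\in\sH$ and $u=(\tL-zP-wQ)^{-1}f$ we have
\[
 \im(F(z,w)f,f)=\im z\,\|Pu\|^2+\im w\,\|Qu\|^2 .
\]
Hence $F(z,w)$ is injective and $\im F\ge(\im z)F^*F$. It follows that
$F(z,w)=(A(w)-z)^{-1}$ with a maximal dissipative operator $A(w)$. The case
$z=w$ shows that $\{A(w)\}$ is the \v{S}traus family. Since $A(w)$ has a
self-adjoint dilation \cite{SNF}, the function $z\mapsto(F(z,w)f,f)$ is the
Cauchy transform of a positive measure of mass $\|f\|^2$.

The first formula in the next lemma is a case of the classical spectral
averaging principle, cf.\ \cite{BS72}. The second one is a two-variable version
of it.

\begin{lem}\label{average}
For $f\in\sH$, Borel sets $\Delta\subset\R$ and $z,w\in\C_+$,
\begin{align}
 \int_\R\bigl(E_{\tL_\e}(\Delta)f,f\bigr)\,d\e&=|\Delta|\,\|f\|^2,\label{av1}\\
 \int_\R\bigl(p_w(\tL_\e)(\tL_\e+\e-z)^{-1}f,f\bigr)\,d\e
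 &=\bigl((A(w)-z)^{-1}f,f\bigr).\label{av2}
\end{align}
\end{lem}

\begin{proof}
Set
\begin{align*}
 a(\e)&:=((\tL_\e-w)^{-1}f,f)=(F(w+\e,w)f,f),\\
 b(\e)&:=((\tL_\e+\e-z)^{-1}f,f)=(F(z,z-\e)f,f).
\end{align*}
By the preceding remarks $a\in H^2(\C_+)$ and $\int\im a(\e)\,d\e=\pi\|f\|^2$,
while $b$ is bounded and holomorphic on $\overline{\C_-}$. Since
$\im a(\e)=\pi(p_w(\tL_\e)f,f)$, the Poisson integral of the measure on the left
of \eqref{av1} is the constant $\|f\|^2$. This proves \eqref{av1}.

Both sides of \eqref{av2} are now seen to be holomorphic in $z\in\C_+$, so we
may assume $\im z<\im w$. We have
$2\pi i\,p_w(\mu)=(\mu-w)^{-1}-(\mu-\overline w)^{-1}$. By partial fractions,
$2\pi i$ times the integrand in \eqref{av2} equals
\[
 \frac{b(\e)-a(\e)}{z-w-\e}-\frac{b(\e)-\overline{a(\e)}}{z-\overline w-\e}.
\]
The term with $a$ belongs to $H^1(\C_+)$ and the term with $\overline a$ to
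$H^1(\C_-)$, so both have integral zero. The terms with $b$ are together
$O(|\e|^{-2})$ in $\C_-$, where their only pole is $\e=z-w$. Their integral is
therefore $2\pi i\,b(z-w)=2\pi i\,(F(z,w)f,f)$.
\end{proof}

\subsection{Quasi-Hamiltonians as fibres of the detuned system}

In $\cL:=L^2(\R,d\e,\sL)$ consider the commuting self-adjoint operators
\[
 \bL:=\int^\oplus\tL_\e\,d\e,\qquad \bK:=\int^\oplus(\tL_\e+\e)\,d\e .
\]
Direct integrals over a coupling constant have been used for spectral averaging
in \cite{H,KS}, and commuting evolutions attached to functions of two variables
appear in \cite{BSV}. Let $\cL^{ac}$ be the absolutely continuous subspace of
$\bL$. We fix a spectral representation of $\bL$ on it and decompose $\bK$
accordingly:
\begin{equation}\label{fibres}
 \cL^{ac}=\int^\oplus\sK_\mu\,d\mu,\qquad
 \bL\res_{\cL^{ac}}=\int^\oplus\mu\,d\mu,\qquad
 \bK\res_{\cL^{ac}}=\int^\oplus\tK_\mu\,d\mu .
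\end{equation}
For $f\in\sH$ and a bounded Borel function $\varphi\in L^2(\R)$ put
\[
 \bigl(J(\varphi\otimes f)\bigr)(\e):=\varphi(\tL_\e)f .
\]
By \eqref{av1} and polarization, $J$ extends to an isometry
$L^2(\R,d\mu,\sH)\to\cL^{ac}$ which intertwines multiplication by $\mu$ with
$\bL$. Thus $J$ is a direct integral of isometries $\sH\to\sK_\mu$. We use them
to regard $\sH$ as a subspace of $\sK_\mu$, and we write $P$ also for the
projection in $\sK_\mu$ onto $\sH$. A self-adjoint operator in a space
containing $\sH$ is called \emph{minimal} if no proper reducing subspace
contains $\sH$.

\begin{thm}\label{dilation}
For a.e.\ $\mu\in\R$ the operators $A(\mu+i\eta)$ converge as $\eta\to+0$ in the
strong resolvent sense to a maximal dissipative operator $A(\mu)$, and $\tK_\mu$
is a self-adjoint dilation of $A(\mu)$, that is,
\[
 P(\tK_\mu-z)^{-1}\res_\sH=(A(\mu)-z)^{-1},\qquad z\in\C_+ .
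\]
If $\tL$ is minimal, then $\cL^{ac}=\cL$ and $\tK_\mu$ is minimal for
a.e.\ $\mu$.
\end{thm}

\begin{proof}
The left side of \eqref{av2} is $((\bK-z)^{-1}u,u)$ with
$u=J(p_w^{1/2}\otimes f)$. Computing it in the representation \eqref{fibres}
gives
\begin{equation}\label{poisson}
 (A(w)-z)^{-1}=\int_\R p_w(\mu)\,P(\tK_\mu-z)^{-1}\res_\sH d\mu .
\end{equation}
The Poisson integral of a bounded $\sH$-valued function converges to it a.e. We
apply this to countable dense sets of $f$ and $z$ and use equicontinuity.
Outside one null set of $\mu$ we obtain
\[
 \slim_{\eta\to+0}(A(\mu+i\eta)-z)^{-1}=P(\tK_\mu-z)^{-1}\res_\sH,
 \qquad z\in\C_+ .
\]
The limit inherits the resolvent identity and the inequality
$\im F\ge(\im z)F^*F$. It is injective, because
$\im((\tK_\mu-z)^{-1}f,f)>0$ for $f\ne0$. Hence it is the resolvent of a maximal
dissipative operator.

Let $\cM$ be the smallest closed subspace which contains $\ran J$ and reduces
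$\bK$ and $\bL$. Then $\cM\subset\cL^{ac}$, and the fibre of $\cM$ at $\mu$ is
the smallest reducing subspace of $\tK_\mu$ containing $\sH$. Since
$e^{it\bK}e^{-it\bL}$ is multiplication by $e^{it\e}$, we also have
$\cM=\int^\oplus\cM_\e\,d\e$. For a.e.\ $\e$ the space $\cM_\e$ reduces $\tL_\e$
and contains $(\tL_\e-i)^{-1}\sH$, hence also $\sH$. So it reduces $P$ and
$\tL$. If $\tL$ is minimal, then $\cM_\e=\sL$ and $\cM=\cL$.
\end{proof}

\subsection{Incoming and outgoing subspaces}

Let $\cL_\pm:=H^2(\C_\mp,\sL)\subset\cL$ be the Fourier image of
$L^2(\R_\pm,\sL)$ and let $\Pi$ be the projection onto $\cL_-$. The function
$\e\mapsto e^{it(\tL-\e P)}$ is entire, and it is contractive on $\C_\mp$ if
$\pm t\ge0$. Therefore
\begin{equation}\label{invariant}
 e^{it\bL}\cL_\pm\subset\cL_\pm,\qquad\pm t\ge0 .
\end{equation}
Denote by $\cN_\pm$ the largest subspace of $\cL_\pm$ which reduces $\bL$.

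\begin{lem}\label{wold}
We have $\cL=\cN_-\oplus\ran J\oplus\cN_+$. For a.e.\ $\mu$ the fibres of
$\cN_\pm\cap\cL^{ac}$ are contained in $\ran P^{ac}(\tK_\mu)$.
\end{lem}

\begin{proof}
For nonreal $w$ put $R_\e(w)=(\tL_\e-w)^{-1}$ and
$(\Gamma_wf)(\e):=R_\e(w)f$, $f\in\sH$. Then
$\Gamma_wf=J((\cdot-w)^{-1}\otimes f)$, and these vectors span a dense subspace
of $\ran J$. For $w\in\C_\pm$ the square integrable function $\Gamma_wf$ has a
bounded holomorphic continuation to $\C_\pm$, so $\Gamma_wf\in\cL_\mp$. It
follows that $\ran J$ reduces $\Pi$. It follows also that $\cN_\pm$ is
orthogonal to $\Gamma_{\pm i}\sH$, and hence to the reducing subspace of $\bL$
generated by it, which is $\ran J$.

We insert $R_{\e'}(w)-R_\e(w)=(\e'-\e)R_\e(w)PR_{\e'}(w)$ into the Cauchy
integral for $\Pi$. For compactly supported $u\in\cL$ this gives
\begin{align*}
 \bigl([\Pi,(\bL-w)^{-1}]u\bigr)(\e)
 &=\lim_{\eta\to+0}\frac1{2\pi i}\int_\R
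 \frac{(R_{\e'}(w)-R_\e(w))u(\e')}{\e'-\e-i\eta}\,d\e'\\
 &=\frac1{2\pi i}\bigl(\Gamma_w\Gamma_{\overline w}^*u\bigr)(\e).
\end{align*}
By continuity this commutator formula holds on all of $\cL$. So $\Pi$ and $\bL$
commute on $\cN:=(\ran J)^\perp$. Hence $\cN$ is the orthogonal sum of the
spaces $\cN\cap\cL_\pm$, and they reduce $\bL$. This proves the first assertion.

For $t\ge0$ the space $e^{-it\bK}\cN_+=e^{-it\e}\cN_+$ lies in $\cL_+$ and
reduces $\bL$, so it lies in $\cN_+$. Moreover
$\bigcap_{n\ge0}e^{-in\e}\cL_+=\{0\}$. Consequently, for a.e.\ $\mu$ the
operator $e^{-i\tK_\mu}$ acts on the fibre of $\cN_+\cap\cL^{ac}$ as a
unilateral shift. At vectors of this fibre the spectral measure of
$e^{-i\tK_\mu}$, and thus that of $\tK_\mu$, is absolutely continuous. For
$\cN_-$ reverse the sign of $t$.
\end{proof}

\section{Energy dependent scattering systems with arbitrary coupling}\label{s3}

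\subsection{Scattering matrices of detuned and fixed dissipative systems}

Let $A_0$ and $T_0$ be self-adjoint operators in $\sH$ and $\sG$. Fix spectral
representations
\[
 \sH^{ac}=L^2(\R,d\lambda,\fh_\lambda),\qquad\sG^{ac}=L^2(\R,d\mu,\fg_\mu)
\]
of their absolutely continuous parts. For $L_{0,\e}$ in \eqref{detuned} we use
the spectral representation
\begin{equation}\label{rep}
 f\oplus g\mapsto f(\mu+\e)\oplus g(\mu)\in\fh_{\mu+\e}\oplus\fg_\mu .
\end{equation}
We write $W^\e_\pm$, $S^\e$ and $\{S^\e(\mu)\}$ for the wave operators, the
scattering operator and the scattering matrix of $\{\tL_\e,L_{0,\e}\}$, so that
$\tS(\mu)=S^0(\mu)$.

For fixed $\mu$ let $G_0=-i\frac{d}{dx}$ in $L^2(\R,\fg_\mu)$, let
$K_0=A_0\oplus G_0$, and put $\cD_{\pm,\mu}=L^2(\R_\pm,\fg_\mu)$. By the Fourier
transform in the second summand,
\[
 \sK_{0,\mu}:=\sH^{ac}\oplus L^2(\R,\fg_\mu)
 =L^2(\R,d\lambda,\fh_\lambda\oplus\fg_\mu)
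\]
is a spectral representation of the absolutely continuous part of $K_0$. The
following theorem is our first main result.

\begin{thm}\label{twovar}
Assume that $W_\pm^\e$ exist for a.e.\ $\e\in\R$, and let $\tK_\mu$ be the
dilations from Theorem~{\rm\ref{dilation}}. Then for a.e.\ $\mu$ the space
$L^2(\R,\fg_\mu)$ can be identified with a subspace of $\sK_\mu\ominus\sH$ in
such a way that the following holds.
\begin{itemize}
\item[\rm(i)] $e^{-it\tK_\mu}g=e^{-itG_0}g$ for $g\in\cD_{\pm,\mu}$ and
$\pm t\ge0$.
\item[\rm(ii)] There are isometries $\Omega_{\pm,\mu}:\sK_{0,\mu}\to\sK_\mu$
intertwining $K_0$ and $\tK_\mu$ such that, for every square integrable field
$u(\mu)\in\sK_{0,\mu}$,
\[
 \lim_{t\to\pm\infty}\int_\R\bigl\|e^{it\tK_\mu}e^{-itK_0}u(\mu)
 -\Omega_{\pm,\mu}u(\mu)\bigr\|^2d\mu=0 .
\]
On $L^2(\R,\fg_\mu)$ the convergence is strong for a.e.\ $\mu$.
\item[\rm(iii)] Relation \eqref{offdiag} holds. More precisely, there is a
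measurable function $s(\lambda,\mu)\in[\fh_\lambda\oplus\fg_\mu]$ such that, for
a.e.\ $\mu$, the operator $\Omega_{+,\mu}^*\Omega_{-,\mu}$ is multiplication by
$\tS_\mu(\cdot):=s(\cdot,\mu)$, and $S^\e(\cdot)=s(\cdot+\e,\cdot)$ for
a.e.\ $\e$.
\item[\rm(iv)] $\{\tL_\e,L_{0,\e}\}$ is complete for a.e.\ $\e$ if and only if
$\ran\Omega_{\pm,\mu}=\ran P^{ac}(\tK_\mu)$ for a.e.\ $\mu$. In this case
$\sK_\mu=\sH\oplus L^2(\R,\fg_\mu)$ for a.e.\ $\mu$.
\end{itemize}
\end{thm}

By (ii), $\Omega_{\pm,\mu}=W_\pm(\tK_\mu,K_0)$ for a.e.\ $\mu$ at which the
latter exist in the usual sense.

\begin{proof}
In $\cL_0:=L^2(\R,d\e,\sH^{ac}\oplus\sG^{ac})$ let $\bL_0$ and $\bK_0$ be the
direct integrals of $L_{0,\e}$ and $L_{0,\e}+\e$. The substitution
\begin{equation}\label{change}
 f(\e,\lambda)\oplus g(\e,\mu)\longmapsto
 f(\lambda-\mu,\lambda)\oplus g(\lambda-\mu,\mu)
\end{equation}
maps $\cL_0$ unitarily onto
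$L^2(\R^2,d\lambda\,d\mu,\fh_\lambda\oplus\fg_\mu)=\int^\oplus\sK_{0,\mu}\,d\mu$.
It turns $\bL_0$ into multiplication by $\mu$, and $\bK_0$ into multiplication
by $\lambda$, that is, into $\int^\oplus K_0\,d\mu$. The isometries
\[
 \bW_\pm:=\int^\oplus W^\e_\pm\,d\e
 =\slim_{t\to\pm\infty}e^{it\bL}e^{-it\bL_0}:\cL_0\to\cL
\]
intertwine $\bL_0$ with $\bL$ and $\bK_0$ with $\bK$. Hence they map into
$\cL^{ac}$, and $\bW_\pm=\int^\oplus\Omega_{\pm,\mu}\,d\mu$ with isometries
$\Omega_{\pm,\mu}$ intertwining $K_0$ and $\tK_\mu$.

(i) Hardy spaces are translation invariant, so \eqref{change} maps
$\cD_\pm:=H^2(\C_\mp,\sG^{ac})$ onto $\int^\oplus\cD_{\pm,\mu}\,d\mu$. The space
$\cD_\pm\subset\cL_\pm$ reduces $\bL_0$. Therefore $\bW_\pm\cD_\pm$ reduces
$\bL$, and by \eqref{invariant} it lies in $\cL_\pm$. Thus
\begin{equation}\label{incl}
 \bW_\pm\cD_\pm\subset\cN_\pm\cap\cL^{ac}.
\end{equation}
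By Lemma~\ref{wold} the subspaces $\Omega_{-,\mu}\cD_{-,\mu}$, $\sH$ and
$\Omega_{+,\mu}\cD_{+,\mu}$ of $\sK_\mu$ are mutually orthogonal for
a.e.\ $\mu$. We identify $g\in\cD_{\pm,\mu}$ with $\Omega_{\pm,\mu}g$. Then (i)
is the intertwining property.

(ii) If $g\in e^{irG_0}\cD_{\pm,\mu}$ and $\pm(t-r)\ge0$, then
\[
 e^{it\tK_\mu}e^{-itG_0}g=e^{it\tK_\mu}\Omega_{\pm,\mu}e^{-itG_0}g
 =\Omega_{\pm,\mu}g .
\]
Such $g$ are dense, which proves the assertion on $L^2(\R,\fg_\mu)$. It remains
to consider $u(\mu)=\varphi(\mu)f$ with $f\in\sH^{ac}$ and a bounded
$\varphi\in L^2(\R)$. Under \eqref{change} this field comes from the function
$\e\mapsto\varphi(A_0-\e)f$. The field $e^{it\tK_\mu}e^{-itK_0}u(\mu)$ is the
vector $u_t=e^{it\bK}J(\varphi\otimes e^{-itA_0}f)$ of $\cL$. For a.e.\ $\e$ we
have, as $t\to\pm\infty$,
\[
 u_t(\e)=\varphi(\tL_\e)e^{it\tL_\e}e^{-itL_{0,\e}}f\longrightarrow
 W^\e_\pm\varphi(A_0-\e)f=(\bW_\pm u)(\e).
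\]
Since $\|u_t\|=\|\varphi\|_{L^2}\|f\|=\|\bW_\pm u\|$, pointwise convergence
implies convergence in $\cL$.

(iii) The operator $\bW_+^*\bW_-$ commutes with $\bK_0$ and $\bL_0$, so it is
multiplication by a measurable function $s(\lambda,\mu)$. Its fibres with
respect to $\mu$ are $\Omega_{+,\mu}^*\Omega_{-,\mu}$, and its fibres with
respect to $\e=\lambda-\mu$ are $S^\e$. For fixed $\e$ the map \eqref{change} is
the representation \eqref{rep}.

(iv) Let $\rho_u$ be the joint spectral measure of $\bK$ and $\bL$ at
$u\in\cL$. Its disintegration along the lines $\lambda-\mu=\e$ consists of the
spectral measures of $\tL_\e$ at $u(\e)$. By uniqueness of disintegration,
$\rho_u$ is absolutely continuous on $\R^2$ if and only if almost all of these
measures are absolutely continuous. In that case $u\in\cL^{ac}$. For
$u\in\cL^{ac}$ the same argument applies along the lines $\mu=\mathrm{const}$.
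Hence
\[
 \int^\oplus\ran P^{ac}(\tL_\e)\,d\e=\int^\oplus\ran P^{ac}(\tK_\mu)\,d\mu .
\]
(These fields are measurable, since the density of an absolutely continuous
part is an a.e.\ limit of Poisson integrals.) Each of the two conditions in (iv)
says that this space equals $\ran\bW_\pm$.

Assume that they hold. By Lemma~\ref{wold} it suffices to prove equality in
\eqref{incl}. Let $u\in\cN_+\cap\cL^{ac}$. By the second assertion of that
lemma, $u=\bW_+(f\oplus g)$ for some $f\oplus g\in\cL_0$. Since
$\Pi e^{-it\bL}u=0$ for all $t$,
\[
 0=\lim_{t\to+\infty}\|\Pi e^{-it\bL_0}(f\oplus g)\|^2
 =\lim_{t\to+\infty}\|\Pi e^{it\e}f\|^2+\|\Pi g\|^2=\|f\|^2+\|\Pi g\|^2 .
\]
So $f=0$ and $g\in\cD_+$. The other sign is treated in the same way, with
$I-\Pi$ and $t\to-\infty$.
\end{proof}

\subsection{Restriction to the diagonal}

From now on $\fh_\lambda$ and $\fg_\mu$ are realized as measurable families of
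subspaces of fixed Hilbert spaces $\fh$ and $\fg$. Scattering matrices and
operators are extended by the identity to $\fh\oplus\fg$ and
$L^2(\R,\fh\oplus\fg)$. Theorem~\ref{twovar} gives an exact criterion for the
validity of \eqref{diag} in the mean.

\begin{cor}\label{criterion}
Assume that $W^\e_\pm$ exist for $\e=0$ and for a.e.\ $\e$. Then
\begin{equation}\label{mean}
 \lim_{\delta\to+0}\int_\R\frac1{2\delta}\int_{\mu-\delta}^{\mu+\delta}
 \bigl\|(\tS_\mu(\lambda)-\tS(\mu))u(\mu)\bigr\|^2d\lambda\,d\mu=0
\end{equation}
holds for all $u\in L^2(\R,\fh\oplus\fg)$ if and only if
$\frac1{2\delta}\int_{-\delta}^\delta\|(S^\e-S^0)u\|^2d\e\to0$ for all such $u$.
\end{cor}

\begin{proof}
Let $V_\e$ be the unitary operator in $L^2(\R,\fh\oplus\fg)$ given by
\eqref{rep}. By Theorem~\ref{twovar}(iii), multiplication by $\tS_\mu(\mu+\e)$
is $V_\e S^\e V_\e^*$ for a.e.\ $\e$. The numbers $\|(V_\e S^\e V_\e^*-S^0)u\|$
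and $\|(S^\e-S^0)u\|$ differ by at most
$\|(V_\e^*-I)u\|+\|(V_\e^*-I)S^0u\|$, which tends to zero with $\e$.
\end{proof}

The criterion is met under Cook's condition, which does not require $D$ to be
compact.

\begin{cor}\label{cook}
Assume that $\int_\R\|De^{-itL_0}u\|\,dt<\infty$ for all $u$ in a dense subset
of $\sH^{ac}$ and for all $u$ in a dense subset of $\sG^{ac}$. Then $W_\pm^\e$
exist for all $\e$, $W_\pm(\tK_\mu,K_0)$ exist in the usual sense for
a.e.\ $\mu$, and \eqref{mean} holds.
\end{cor}

\begin{proof}
We recall Cook's argument. Let $H_0$ act in a subspace of the space of $H$, let
$R_0,R$ be the resolvents at $i$, and put $D'=R-R_0$ on that subspace. Suppose
that $\|D'e^{-itH_0}u\|$ is integrable for a dense set of
$u\in\ran P^{ac}(H_0)$. These functions are uniformly continuous, so
$D'e^{-itH_0}P^{ac}(H_0)\to0$ strongly. Differentiation of
$e^{itH}RR_0e^{-itH_0}u$ now shows that the wave operators exist and
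\begin{equation}\label{cookf}
 W_\pm(H,H_0)R_0^2u=RR_0u-i\int_0^{\pm\infty}e^{itH}D'e^{-itH_0}u\,dt .
\end{equation}
The restrictions of $W_\pm^\e$ to $\sH$ and $\sG$ are the wave operators of
$\{\tL+\e Q,A_0\}$ and $\{\tL-\e P,T_0\}$. For these pairs
$D'=(I-\e RQ)D\res_\sH$ and $D'=(I+\e RP)D\res_\sG$, respectively. So
$W_\pm^\e$ exist, and by \eqref{cookf} they are strongly continuous in $\e$.
The adjoints $(W_+^\e)^*$ need not be strongly continuous, so we treat
$S^\e$ directly. Applying \eqref{cookf} with both signs and using the
intertwining relation, we get
\begin{equation}\label{cooks}
 (S^\e-I)R_0^2u=i\int_\R e^{itL'}(W_+^\e)^*D'e^{-itH_0}u\,dt,
\end{equation}
where $L'=L_{0,\e}+\e$ for $u\in\sH^{ac}$ and $L'=L_{0,\e}$ for
$u\in\sG^{ac}$. Put $R_\e=(\tL_\e-i)^{-1}$ and $R_{0,\e}=(L_{0,\e}-i)^{-1}$.
The function $S^\e=(W_+^\e)^*W_-^\e$ is weakly continuous and contractive.
Hence it is strongly continuous at $\e=0$ as soon as $S^0$ is isometric, and
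Corollary~\ref{criterion} then gives \eqref{mean}. This is the case for a
complete system $\{\tL,L_0\}$, and \eqref{mean} is asserted here for such
systems only.

Finally let $D_\mu f=(\tK_\mu-i)^{-1}f-(A_0-i)^{-1}f$ for $f\in\sH$. With
$h=(A_0-i)^{-1}f$ we have
\[
 \|D_\mu f\|^2=\im((A(\mu)-i)^{-1}f,f)-2\re((A(\mu)-i)^{-1}f,h)+\|h\|^2 .
\]
The same formula with $A(i)$ in place of $A(\mu)$ gives $\|Df\|^2$. So
\eqref{poisson} yields $\int p_i(\mu)\|D_\mu f\|^2d\mu=\|Df\|^2$, and hence
$\int p_i(\mu)\|D_\mu f\|\,d\mu\le\|Df\|$. By Tonelli's theorem, for
a.e.\ $\mu$ Cook's condition for $\{\tK_\mu,A_0\}$ holds on a countable dense
subset of $\sH^{ac}$. On $L^2(\R,\fg_\mu)$ use Theorem~\ref{twovar}(ii).
\end{proof}

We stress that the last assertion of Corollary~\ref{cook}, relation
\eqref{mean}, carries the additional hypothesis that $\{\tL,L_0\}$ is complete.
The corollary is not used below.

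\section{Couplings which are locally of trace class}\label{s4}

We now prove \eqref{diag} pointwise under condition \eqref{loc}. This condition
holds if $D\in\sS_1$. It also holds if $\varphi(\tL)-\varphi(L_0)\in\sS_1$ for
all $\varphi\in C_c^\infty(\R)$. Indeed, $D$ is then a norm limit of trace class
operators, and with $\psi(x)=\varphi(x)/(x-i)$ we have
\[
 D\varphi(L_0)=\psi(\tL)-\psi(L_0)
 -(\tL-i)^{-1}\bigl(\varphi(\tL)-\varphi(L_0)\bigr).
\]

\subsection{Weyl functions and scattering matrices}

The results of this subsection are variants of standard facts of stationary
scattering theory, cf.\ \cite{Y,BMN17}. We include proofs, since we need them
under local assumptions. Two classical theorems are used.
\begin{itemize}
\item If $H_0=H_0^*$ and $B\in\sS_2$, then $B^*(H_0-\lambda-i\eta)^{-1}B$
converges in norm as $\eta\to+0$ for a.e.\ $\lambda$ (Birman--\`Entina, see
\cite[Section~6.1]{Y}).
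\item If $H,H_0$ are self-adjoint, $C$ is bounded and $HC-CH_0\in\sS_1$, then
$e^{itH}Ce^{-itH_0}P^{ac}(H_0)$ has strong limits as $t\to\pm\infty$ (Pearson,
see \cite[Theorem~XI.7]{RS}).
\end{itemize}

\begin{defn}
Let $H_0$ be self-adjoint in $\mathfrak X$, with resolvent $R_0(z)$. A pair of
functions $\gamma(z)\in[\cH,\mathfrak X]$, $m(z)\in[\cH]$ on $\C\setminus\R$ is
called \emph{admissible} for $H_0$ if
\begin{equation}\label{weyl}
 \begin{split}
 \gamma(z)-\gamma(w)&=(z-w)R_0(z)\gamma(w),\\
 m(z)-m(w)^*&=(z-\overline w)\gamma(w)^*\gamma(z),
 \end{split}
\end{equation}
$\gamma(i)$ is compact, and $E_{H_0}(\Delta)\gamma(i)\in\sS_2$ for all bounded
intervals $\Delta$.
\end{defn}

Let $\{\gamma,m\}$ be admissible. Then $m(\overline z)=m(z)^*$, all differences
$m(z)-m(w)$ are compact, and
\[
 m(z)=m(i)^*+(z+i)\gamma(i)^*\gamma(i)+(z^2+1)\gamma(i)^*R_0(z)\gamma(i).
\]
Splitting off $E_{H_0}(\Delta)$ and using the first theorem above, we see that
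$m(\lambda):=m(\lambda+i0)$ exists in norm for a.e.\ $\lambda$. Let
$L^2(\R,d\lambda,\mathfrak x_\lambda)$ be a spectral representation of
$H_0^{ac}$. The Hilbert--Schmidt condition provides a measurable family
$Z(\lambda)\in\sS_2(\cH,\mathfrak x_\lambda)$ with
$\|Z(\cdot)\|_2\in L^2_{\rm loc}$ such that
\begin{equation}\label{Z}
 \bigl(P^{ac}(H_0)\gamma(z)\xi\bigr)(\lambda)=\frac{Z(\lambda)\xi}{\lambda-z},
 \qquad\im m(\lambda)=\pi Z(\lambda)^*Z(\lambda)\quad\text{a.e.}
\end{equation}
The second relation follows from $\im(m(z)\xi,\xi)=\im z\,\|\gamma(z)\xi\|^2$
and Fatou's theorem.

If $m(z)\xi=0$ for one nonreal $z$, then $\gamma(z)\xi=0$ by \eqref{weyl}, and
so $m(w)\xi=0$ for all nonreal $w$. Suppose that $m(i)$ is boundedly invertible.
Then so is every $m(z)$, by the Fredholm alternative, and we can define
\begin{equation}\label{krein}
 R(z):=R_0(z)-\gamma(z)m(z)^{-1}\gamma(\overline z)^*.
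\end{equation}
Multiplying out and using \eqref{weyl} gives $R(z)-R(w)=(z-w)R(w)R(z)$. Also
$R(z)^*=R(\overline z)$. Hence $R(\cdot)$ is the resolvent of a self-adjoint
operator if $R(i)$ is injective.

\begin{prop}\label{stationary}
Let $\{\gamma,m\}$ be admissible for $H_0$, let $m(i)$ be boundedly invertible,
and let \eqref{krein} be the resolvent of a self-adjoint operator $H$. Then
$m(\lambda)$ is boundedly invertible for a.e.\ $\lambda$, and $\{H,H_0\}$ is a
complete scattering system with scattering matrix
\[
 S(\lambda)=I-2\pi i\,Z(\lambda)m(\lambda)^{-1}Z(\lambda)^* .
\]
\end{prop}

\begin{proof}
\emph{Invertibility.} Let $\{e_j\}$ be an orthonormal basis of $\cH$. Since
$-m^{-1}$ is a Nevanlinna function, for a.e.\ $\lambda$ each of the functions
$(m(\lambda+i\eta)^{-1}e_j,e_k)$ is bounded as $\eta\to+0$. Fix such a $\lambda$
at which $m(\lambda)$ exists. As $m(\lambda)$ is Fredholm, there are $c$ and $n$
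such that, for small $\eta\ge0$,
\[
 \|\xi\|\le c\Bigl(\|m(\lambda+i\eta)\xi\|+\sum_{k\le n}|(\xi,e_k)|\Bigr),
 \qquad\xi\in\cH .
\]
So $m(\lambda+i\eta)^{-1}e_j$ stays bounded, and a weak limit point $\xi$
satisfies $m(\lambda)\xi=e_j$. Thus $m(\lambda)$ has dense range. Being
Fredholm of index zero, it is invertible.

\emph{Completeness.} Write $R=R(i)$ and $R_0=R_0(i)$. For a bounded interval
$\Delta$ let $C=(H-i)E_H(\Delta)$, and put $E_n=E_{H_0}([-n,n])$,
$E_n'=I-E_n$. The operator $B=E_n'E_H(\Delta)$ satisfies
\[
 B=(E_n'RE_n')\,B\,C+E_n'(R-R_0)E_nC .
\]
The last term is in $\sS_2$. Since $R-R_0$ is compact, $\|E_n'RE_n'\|\to0$. For
large $n$ iteration therefore gives $B\in\sS_2$, and so
\[
 E_H(\Delta)\gamma(i)=E_H(\Delta)E_n\gamma(i)+B^*\gamma(i)\in\sS_2 .
\]
By \eqref{krein}, $E_H(\Delta)(R-R_0)E_{H_0}(\Delta)\in\sS_1$. For real
$\varphi\in C_c(\R)$ the operator $C_\varphi=\varphi(H)\varphi(H_0)$ thus
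satisfies
\[
 HC_\varphi-C_\varphi H_0=(H-i)\varphi(H)(R_0-R)(H_0-i)\varphi(H_0)\in\sS_1 .
\]
Moreover $C_\varphi-\varphi(H_0)^2$ and $C_\varphi^*-\varphi(H)^2$ are compact.
By Pearson's theorem both $W_\pm(H,H_0)$ and $W_\pm(H_0,H)$ exist, which gives
completeness.

\emph{The scattering matrix.} Let $f,g\in L^2(\R,d\lambda,\mathfrak x_\lambda)$
have compact support and put $z=\lambda+i\eta$. Passing to Abel means and using
Parseval's identity, we obtain for the scattering operator $S$
\begin{align*}
 (Sf,g)&=\lim_{\eta\to+0}4\eta^2\int_0^\infty\!\!\int_0^\infty
 e^{-2\eta(r+t)}\bigl(e^{-i(r+t)H}e^{irH_0}f,e^{-itH_0}g\bigr)\,dr\,dt\\
 &=\lim_{\eta\to+0}\frac{2i\eta^2}{\pi}\int_\R
 \bigl(R(z)R_0(\overline z)f,R_0(z)g\bigr)\,d\lambda .
\end{align*}
Subtracting the same formula for $H=H_0$ gives
\[
 ((S-I)f,g)=-\frac{2i}{\pi}\lim_{\eta\to+0}\int_\R
 \bigl(m(z)^{-1}\eta\gamma(\overline z)^*R_0(\overline z)f,\,
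 \eta\gamma(z)^*R_0(z)g\bigr)\,d\lambda .
\]
By \eqref{Z},
$\eta\gamma(\overline z)^*R_0(\overline z)f=\pi\int p_z(x)Z(x)^*f(x)\,dx$, and
likewise for $g$. So the integrand tends a.e.\ to
$\pi^2(m(\lambda)^{-1}Z(\lambda)^*f(\lambda),Z(\lambda)^*g(\lambda))$. Since
$\|R(z)-R_0(z)\|\le2/\eta$, it is dominated by
\[
 \eta\|R_0(\overline z)f\|^2+\eta\|R_0(z)g\|^2
 =\pi\int p_z(x)\bigl(\|f(x)\|^2+\|g(x)\|^2\bigr)dx,
\]
which converges a.e.\ and in $L^1(d\lambda)$. Hence we may pass to the limit
under the integral.
\end{proof}

\subsection{Scattering matrices of the closed system and of the
quasi-Hamiltonians}

We first show that \eqref{loc} leads to a resolvent formula of the same shape
as for the finite rank couplings in \cite{BMN}.

\begin{lem}\label{coupling}
Assume \eqref{loc}. Then there are admissible pairs $\{\gamma,M\}$ for $A_0$ and
$\{\nu,\tau\}$ for $T_0$, with the same space $\cH$, such that $M(i)+\tau(i)$ is
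boundedly invertible and, for nonreal $z$,
\begin{equation}\label{kreinL}
 (\tL-z)^{-1}=(L_0-z)^{-1}-\binom{\gamma(z)}{\nu(z)}
 \bigl(M(z)+\tau(z)\bigr)^{-1}\binom{\gamma(\overline z)}{\nu(\overline z)}^{\!*}.
\end{equation}
\end{lem}

\begin{proof}
Let $U=(\tL+i)(\tL-i)^{-1}$ and $U_0=(L_0+i)(L_0-i)^{-1}$. Write
$UU_0^*=e^{-2i\Theta}$ with $\Theta=\Theta^*$ and $\|\Theta\|\le\pi/2$. Then
$D=-e^{-i\Theta}\sin\Theta\,U_0$. Put $\cH=\sL$, $B=|\sin\Theta|^{1/2}$ and
$N=\sgn(\Theta)e^{i\Theta}$, where $\sgn0=1$. The operator $N$ is unitary,
$\im N=B^2$ and $D=-BN^{-1}BU_0$. By \eqref{loc}, $B$ is compact and
$E_{L_0}(\Delta)B^2E_{L_0}(\Delta)\in\sS_1$, that is,
$E_{L_0}(\Delta)B\in\sS_2$. Therefore
\begin{align*}
 \gamma(z)&=\frac{A_0-i}{A_0-z}\,PB,&
 M(z)&=\re N+B\,\frac{1+zA_0}{A_0-z}\,PB,\\
 \nu(z)&=\frac{T_0-i}{T_0-z}\,QB,&
 \tau(z)&=B\,\frac{1+zT_0}{T_0-z}\,QB
\end{align*}
are admissible pairs. We have $M(i)+\tau(i)=N$, and \eqref{kreinL} holds at
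$z=i$. Both sides satisfy the resolvent identity, so they agree for all nonreal
$z$.
\end{proof}

Fix any pairs with the properties in Lemma~\ref{coupling}. Let
$X(\lambda)\in\sS_2(\cH,\fh_\lambda)$ and $Y(\mu)\in\sS_2(\cH,\fg_\mu)$ be the
families \eqref{Z} which belong to $\{\gamma,M\}$ and $\{\nu,\tau\}$. Whenever
the inverse exists, put
\begin{equation}\label{s}
 s(\lambda,\mu):=I-2\pi i\binom{X(\lambda)}{Y(\mu)}
 \bigl(M(\lambda)+\tau(\mu)\bigr)^{-1}\binom{X(\lambda)}{Y(\mu)}^{\!*}.
\end{equation}
For nonreal $z$ define $\nu_\mu(z)\in\sS_2(\cH,L^2(\R,\fg_\mu))$ by
$\widehat{\nu_\mu(z)\xi}\,(\lambda)=(\lambda-z)^{-1}Y(\mu)\xi$. The following
theorem is our second main result.

\begin{thm}\label{main}
Let $\tL$ and $L_0=A_0\oplus T_0$ be self-adjoint operators in $\sH\oplus\sG$
which satisfy \eqref{loc}. Then the following holds.
\begin{itemize}
\item[\rm(i)] For every $\e\in\R$ the scattering system $\{\tL_\e,L_{0,\e}\}$ is
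complete, and $S^\e(\mu)=s(\mu+\e,\mu)$ for a.e.\ $\mu$.
\item[\rm(ii)] For a.e.\ $\mu$ the formula
\begin{equation}\label{kreinK}
 (\hK_\mu-z)^{-1}=(K_0-z)^{-1}-\binom{\gamma(z)}{\nu_\mu(z)}
 \bigl(M(z)+\tau(\mu)\bigr)^{-1}
 \binom{\gamma(\overline z)}{\nu_\mu(\overline z)}^{\!*},
\end{equation}
$z\in\C_+$, defines a self-adjoint dilation $\hK_\mu$ of $A(\mu)$ in
$\sH\oplus L^2(\R,\fg_\mu)$ with $e^{-it\hK_\mu}=e^{-itG_0}$ on $\cD_{\pm,\mu}$
for $\pm t\ge0$. The scattering system $\{\hK_\mu,K_0\}$ is complete, and its
scattering matrix is $s(\cdot,\mu)$. It coincides with $\tS_\mu(\cdot)$ from
Theorem~{\rm\ref{twovar}}.
\item[\rm(iii)] For a.e.\ $\mu$ the point $\mu$ is a Lebesgue point of
$\tS_\mu(\cdot)$ and the value there is $\tS(\mu)$:
\begin{equation}\label{lebesgue}
 \lim_{\delta\to+0}\frac1{2\delta}\int_{\mu-\delta}^{\mu+\delta}
 \bigl\|\tS_\mu(\lambda)-\tS(\mu)\bigr\|\,d\lambda=0 .
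\end{equation}
Moreover $\|\tS_\mu(\lambda)-\tS(\mu)\|_1\to0$ as $\lambda\to\mu$ along a set
which has density one at $\mu$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $z,w\in\C_+$. If $(M(z)+\tau(w))\xi=0$, then taking imaginary parts
gives $\gamma(z)\xi=0$. So $M(z)\xi=M(w)\xi$, hence $(M(w)+\tau(w))\xi=0$ and
$\xi=0$. By the Fredholm alternative we can define
\[
 R(z,w):=(A_0-z)^{-1}\oplus(T_0-w)^{-1}-\binom{\gamma(z)}{\nu(w)}
 \bigl(M(z)+\tau(w)\bigr)^{-1}\binom{\gamma(\overline z)}{\nu(\overline w)}^{\!*}.
\]
Only the $\sH$-components depend on $z$. The computation which gave the
resolvent identity for \eqref{krein} therefore yields
\[
 R(z,w)-R(w,w)=(z-w)R(w,w)PR(z,w).
\]
Since $R(w,w)=(\tL-w)^{-1}$, we conclude that
\begin{equation}\label{twokrein}
 R(z,w)=(\tL-zP-wQ)^{-1}.
\end{equation}
In particular $(\tL_\e-z)^{-1}=R(z+\e,z)$. Now apply
Proposition~\ref{stationary} to the functions $(\gamma(z+\e),\nu(z))^\top$ and
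$M(z+\e)+\tau(z)$, which form an admissible pair for $L_{0,\e}$.

(ii) Let $\Sigma$ be the set of $\mu$ for which the conclusion of
Theorem~\ref{dilation} holds, $M(\mu)$ and $\tau(\mu)$ exist, their sum is
boundedly invertible, and $\im\tau(\mu)=\pi Y(\mu)^*Y(\mu)$. Its complement is a
null set. Fix $\mu\in\Sigma$. Put $\tau_\mu(z)=\tau(\mu)$ on $\C_+$ and
$\tau_\mu(z)=\tau(\mu)^*$ on $\C_-$. The integral
\[
 \int_\R\frac{z-\overline w}{(\lambda-z)(\lambda-\overline w)}\,d\lambda
\]
equals $\pm2\pi i$ for $z,w\in\C_\pm$ and vanishes if $z,w$ lie in different
half-planes. So $\{\nu_\mu,\tau_\mu\}$ is admissible for $G_0$, and
$\{(\gamma,\nu_\mu)^\top,M+\tau_\mu\}$ is admissible for $K_0$. A vector in the
kernel of $M(i)+\tau(\mu)$ lies in the kernel of $M(z)+\tau(\mu)$ for all
$z\in\C_+$, hence in that of $M(\mu)+\tau(\mu)$, and so it is zero. By the
Fredholm alternative $M(i)+\tau(\mu)$ is boundedly invertible.

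Denote the right side of \eqref{kreinK} by $R_\mu(z)$. Compressing
\eqref{twokrein} to $\sH$ and letting $w=\mu+i\eta\to\mu$ gives
$PR_\mu(z)\res_\sH=(A(\mu)-z)^{-1}$. Suppose $R_\mu(i)(f\oplus g)=0$. The second
component of this equation says that $\widehat g$ is constant, so $g=0$. The
first component then reads $(A(\mu)-i)^{-1}f=0$, so $f=0$. Hence $\hK_\mu$ is a
self-adjoint operator and a dilation of $A(\mu)$.

If $g$ lies in the domain of $G_0$ and $g(0)=0$, then
$\nu_\mu(-i)^*(G_0-i)g=Y(\mu)^*\int\widehat g\,d\lambda=0$, and so
$\hK_\mu g=G_0g$. For smooth $g$ with compact support in $\R_\pm\setminus\{0\}$
this applies to all $e^{-itG_0}g$, $\pm t\ge0$, which proves the assertion on
$\cD_{\pm,\mu}$. Proposition~\ref{stationary} shows that $\{\hK_\mu,K_0\}$ is
complete with scattering matrix $s(\cdot,\mu)$. By (i) and Fubini's theorem,
\eqref{s} agrees a.e.\ with the function $s$ in Theorem~\ref{twovar}(iii).

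(iii) The functions $X(\cdot)$ and $M(\cdot)-M(i)$ are measurable with values in
the separable Banach spaces $\sS_2(\cH,\fh)$ and $\sS_\infty(\cH)$. By Lusin's
theorem, countably many compact sets $\Lambda_k$ on which both are continuous
cover $\R$ up to a null set. Almost every $\mu$ belongs to $\Sigma$, belongs to
some $\Lambda_k$ as a point of density, and satisfies $\tS(\mu)=s(\mu,\mu)$. For
such $\mu$, formula \eqref{s} and the continuity of inversion give
$\|s(\lambda,\mu)-s(\mu,\mu)\|_1\to0$ as $\lambda\to\mu$ in $\Lambda_k$. The
integrand in \eqref{lebesgue} is at most $2$, so \eqref{lebesgue} follows.
\end{proof}

\begin{rem}
In the situation of \cite[Theorem~4.8]{BMN}, formula \eqref{kreinL} holds with
the $\gamma$-fields and Weyl functions of the two boundary triplets. By
\eqref{Z} one can take $X=\pi^{-1/2}\sqrt{\im M}$ and
$Y=\pi^{-1/2}\sqrt{\im\tau}$. Then \eqref{kreinK} is the resolvent of the
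dilation constructed there, up to a constant phase factor on
$L^2(\R,\fg_\mu)$, and \eqref{s} is its scattering matrix. So
Theorem~\ref{main} contains the finite rank identity \eqref{diag}.
\end{rem}

\begin{rem}\label{corners}
Let $W_\pm=W_\pm(\hK_\mu,K_0)$. These operators fix the vectors of
$\cD_{\pm,\mu}$, so $W_\pm f\perp\cD_{\pm,\mu}$ for $f\in\sH^{ac}$. Hence
$(W_-f,W_+f')=(PW_-f,PW_+f')$ for $f,f'\in\sH^{ac}$. As in
\cite[Section~3]{BMN}, the upper left entry of $\tS_\mu$ is therefore the
scattering matrix of the dissipative system $\{A(\mu),A_0\}$, and the lower
right entry is the Lax--Phillips scattering matrix of
$\{\hK_\mu,\cD_{-,\mu},\cD_{+,\mu}\}$. By \eqref{lebesgue} their values at $\mu$
are the diagonal entries of $\tS(\mu)$.
\end{rem}

\subsection{A quantum transmitting system in arbitrary dimension}

Let $\Omega\subset\R^n$ be a bounded open set whose boundary has Lebesgue
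measure zero. Let $V\in L^\infty(\R^n)$ be real and let $a(\cdot)$ be a bounded,
measurable and uniformly positive matrix function. The form
\[
 \mathfrak t[u,h]=(a\nabla u,\nabla h)+(Vu,h)
\]
on $H^1(\R^n)$ defines a self-adjoint operator $\tL$ in $L^2(\R^n)$. Its
restriction to $H^1_0(\R^n\setminus\partial\Omega)$ defines the Dirichlet
decoupling $L_0=A_0\oplus T_0$ in
$L^2(\Omega)\oplus L^2(\R^n\setminus\overline\Omega)$. For $n=1$ this includes
the model in \cite[Section~4.4]{BMN}. Estimates of the following kind go back
to Birman \cite{B}.

\begin{prop}
The operators $\tL$ and $L_0$ satisfy \eqref{loc}.
\end{prop}

\begin{proof}
Choose real $\chi_0,\chi_1,\ldots\in C_c^\infty(\R^n)$ with $\chi_0=1$ near
$\partial\Omega$ and $\chi_{k+1}=1$ near the support of $\chi_k$. Let
$u=(L_0-i)^{-1}f$. The functional $\psi(h)=\mathfrak t[u,h]-i(u,h)-(f,h)$ on
$H^1(\R^n)$ vanishes on $H_0^1(\R^n\setminus\partial\Omega)$, so
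$\psi(h)=\psi(\chi_0h)$. Since $Df=-(\tL-i)^{-1}\psi$ and $(\tL-i)^{-1}$ maps
$H^{-1}$ boundedly into $H^1$,
\begin{equation}\label{est1}
 \|Df\|\le c\bigl(\|\chi_1u\|_{H^1}+\|\chi_0f\|_{H^{-1}}\bigr).
\end{equation}
Testing the equation for $u$ with $\chi_k^2u$ gives Caccioppoli's inequality
\begin{equation}\label{est2}
 \|\chi_ku\|_{H^1}^2\le c_k\|\chi_{k+1}u\|
 \bigl(\|\chi_{k+1}u\|+\|\chi_{k+1}f\|\bigr).
\end{equation}
By Rellich's theorem these estimates show that $D$ maps weakly null sequences to
null sequences. So $D$ is compact.

Let $E=E_{L_0}(\Delta)$. By \eqref{est2},
\[
 \|\chi_kEh\|_{H^1}\le c_k'\bigl(\|\chi_{k+1}Eh\|
 +\|\chi_{k+1}E(L_0-i)Eh\|\bigr).
\]
The embedding of $H^1_0$ of a ball into $L^2$ belongs to $\sS_{n+1}$. Thus all
$\chi_kE$ belong to $\sS_{n+1}$, and $\chi_{k+1}E\in\sS_{(n+1)/j}$ implies
$\chi_kE\in\sS_{(n+1)/(j+1)}$. Hence all $\chi_kE$ are of trace class. By
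\eqref{est1} and \eqref{est2} so is $DE$.
\end{proof}

Theorem~\ref{main} therefore applies, with no smoothness of $\partial\Omega$ and
no decay of $V$. Here $A_0$ has discrete spectrum. So $\fh_\lambda=\{0\}$, and
$\tS_\mu$ is the Lax--Phillips scattering matrix of the pseudo-Hamiltonian
$A(\mu)$ in $L^2(\Omega)$. Moreover $M$ is holomorphic off $\sigma(A_0)$. Hence,
for a.e.\ $\mu$, the function $\tS_\mu(\cdot)$ is analytic near $\mu$ and its
value at $\mu$ is $\tS(\mu)$.

\section{Couplings outside the trace class}\label{s5}

Let $\sS_\Phi$ be the ideal generated by a symmetric norming function $\Phi$,
and let $\phi(n)$ be the $\Phi$-norm of an orthogonal projection of rank $n$. We
need two facts from \cite[Chapter~III]{GK}. If $\sS_\Phi\ne\sS_1$, then
$\inf_n\phi(n)/n=0$. And the $\Phi$-norm is monotone with respect to the partial
sums of the singular values, so that
\begin{equation}\label{fan}
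 \|B\|_1\le1\ \text{ and }\ \|B\|\le1/n\quad\text{imply}\quad
 \|B\|_\Phi\le\phi(n)/n .
\end{equation}

Let $\sH=\sG=L^2(\R)$ and $A_0=T_0=-i\frac{d}{dx}$, with the Fourier transform
as spectral representation. For $v\in L^\infty(\R)$ put
\[
 \tL=L_0+V,\qquad V(x)=\begin{pmatrix}0&v(x)\\\overline{v(x)}&0\end{pmatrix}.
\]
We shall build $v$ from weak scatterers, each of which contributes a small
phase. The closed system adds these phases in the order of their positions,
whereas the quasi-Hamiltonians add them in the order of their lengths.

\begin{thm}\label{counter}
Let $\sS_\Phi\neq\sS_1$. There is $v\in L^\infty(\R)$ such that the following
holds.
\begin{itemize}
\item[\rm(i)] $D\in\sS_\Phi$, and $D\in\sS_p$ for all $p>1$.
\item[\rm(ii)] $\{\tL_\e,L_{0,\e}\}$ is a complete scattering system for every
$\e$. For a.e.\ $\mu$, $\{\tK_\mu,K_0\}$ is a complete scattering system in
$\sH\oplus L^2(\R)$, with wave operators in the usual sense.
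\item[\rm(iii)] $\tS_\mu(\lambda)$ has a representative which is continuous on
$\R^2$. It satisfies $\tS_\mu(\mu)\equiv-I$, whereas $\tS(\mu)\equiv I$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: Reduction to a differential equation.} Let $v$ vanish on $\R_-$.
Put $d(y)=\diag(e^{iy},1)$ and let $U_\e$ be the unitary matrix function with
\[
 iU_\e'(x)=d(\e x)^*V(x)d(\e x)U_\e(x),\qquad U_\e(0)=I .
\]
Writing $d$ for multiplication by $d(\e x)$, we have $L_{0,\e}=dL_0d^*$ and
$\tL_\e=dU_\e L_0U_\e^*d^*$. Hence $e^{it\tL_\e}e^{-itL_{0,\e}}$ is
multiplication by $d(\e x)U_\e(x)U_\e(x+t)^*d(\e x)^*$. Suppose that
$\sigma(\e):=\lim_{x\to\infty}U_\e(x)$ exists; this is the $SU(2)$ nonlinear
Fourier transform of $v$. Then $W^\e_-=dU_\e d^*$ and
$W_+^\e=dU_\e\sigma(\e)^*d^*$ exist and are unitary. In the representation
\eqref{rep} we get
\begin{equation}\label{Ssigma}
 S^\e(\mu)=\sigma(\e).
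\end{equation}

\emph{Step 2: One scatterer.} For $0<|\theta|\le1$ put
$\omega=\theta-\pi\sgn\theta$ and $\beta=(\pi^2-\omega^2)^{1/2}$. Let
$v^\theta(x)=\beta e^{2i\omega x}$ on $[0,1)$ and $v^\theta=0$ elsewhere. Let
$u_\theta(y)$ be the matrix $U_y(1)$ for this function. With
$J_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and
$J_3=\diag(1,-1)$, the solution for $y=0$ is
$U_0(x)=e^{i\omega xJ_3}e^{-ix(\omega J_3+\beta J_1)}$ on $[0,1]$. The
eigenvalues of $\omega J_3+\beta J_1$ are $\pm\pi$, so
$u_\theta(0)=-e^{i\omega J_3}=e^{i\theta J_3}$. We claim that
\begin{equation}\label{block}
 \|u_\theta(y)-e^{i\theta J_3}\|\le\beta|y|,\qquad
 \|u_\theta(y)-I\|\le20\beta/|y| .
\end{equation}
The first bound follows from Duhamel's formula, since the coefficient matrices
for $y$ and $0$ differ by at most $\beta|y|$. For $|y|\le4\pi$ the second
follows from $\|U_y(x)-I\|\le\beta$. For $|y|>4\pi$ the primitive of the
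coefficient matrix is bounded by $2\beta/|y-2\omega|\le4\beta/|y|$. Integration
by parts then gives $\|u_\theta(y)-I\|\le4\beta(1+\beta)/|y|$, and $\beta<\pi$.

\emph{Step 3: The coupling.} Apply Riemann's rearrangement theorem to the
alternating harmonic series. We obtain numbers $0<|\theta_j|\le1$ and a
permutation $\rho$ of the positive integers with
\[
 \sum_j\theta_j=\pi,\qquad\sum_k\theta_{\rho(k)}=0 .
\]
The corresponding $\beta_j$ tend to zero. Choose positive integers $\ell_j$ with
$\ell_{j+1}\ge2\ell_j$ and $\sum_j\phi(\ell_j)/\ell_j<\infty$. Divide
$[0,\infty)$ into intervals $I_j=[x_j,x_j+\ell_j)$, placed from left to right in
the order $I_{\rho(1)},I_{\rho(2)},\ldots$, and put
\[
 v=\sum_jv_j,\qquad
 v_j(x)=\ell_j^{-1}v^{\theta_j}\bigl((x-x_j)/\ell_j\bigr).
\]
Across $I_j$ the solution $U_\e$ is multiplied from the left by
\[
 t_j(\e)=d(\e x_j)^*u_{\theta_j}(\ell_j\e)\,d(\e x_j),
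\]
and inside $I_j$ it varies by at most $\beta_j$. Since $d(\e x_j)$ commutes with
$J_3$, the matrix $t_j(\e)$ satisfies \eqref{block} with $y=\ell_j\e$.

For $\e=0$ we obtain $\sigma(0)=\exp(iJ_3\sum_k\theta_{\rho(k)})=I$. On
$\R\setminus\{0\}$ the series $\sum_j\|t_j(\e)-I\|$ converges locally uniformly,
so $\sigma(\e)$ exists and is continuous there. In the product defining
$\sigma(\e)$, replace $t_j(\e)$ by $e^{i\theta_jJ_3}$ if $\ell_j|\e|\le1$ and by
$I$ otherwise. All factors are unitary and the new ones commute. Hence
\[
 \Bigl\|\sigma(\e)-\exp\Bigl(iJ_3\sum_{\ell_j|\e|\le1}\theta_j\Bigr)\Bigr\|
 \le20\sum_j\beta_j\min\Bigl\{\ell_j|\e|,\frac1{\ell_j|\e|}\Bigr\}.
\]
The minima have sum at most $4$, each of them tends to zero with $\e$, and
$\beta_j\to0$. So the right side tends to zero, and
\[
 \lim_{\e\to0,\ \e\ne0}\sigma(\e)=e^{i\pi J_3}=-I .
\]
By \eqref{Ssigma} and Theorem~\ref{twovar}(iii), $\tS(\mu)=\sigma(0)$ and
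$\tS_\mu(\lambda)=\sigma(\lambda-\mu)$ a.e. This proves (iii) and the first
assertion in (ii).

\emph{Step 4: The resolvent difference.} Let $V_j$ be the part of $V$ on $I_j$.
Then $D=-\sum_jD_j$ with $D_j=(\tL-i)^{-1}V_j(L_0-i)^{-1}$ and
$\|D_j\|\le\pi/\ell_j$. We have
$\||v_j|^{1/2}(L_0\pm i)^{-1}\|_2^2=\|v_j\|_{L^1}=\beta_j$. The same holds with
$\tL=U_0L_0U_0^*$ in place of $L_0$, because $U_0$ commutes with
$|v_j|^{1/2}$. So $\|D_j\|_1\le\beta_j\le\pi$. By \eqref{fan},
$\|D_j\|_\Phi\le\pi\phi(\ell_j)/\ell_j$ and $\|D_j\|_p\le\pi\ell_j^{1/p-1}$.
This proves (i).

\emph{Step 5: The wave operators of the quasi-Hamiltonians.} By
Theorem~\ref{twovar}(ii) and (iv) it remains to show that
$e^{it\tK_\mu}e^{-itA_0}$ converges strongly on $\sH$ for a.e.\ $\mu$. Let
$\Psi_\mu$ be multiplication by $e^{i\mu x}$. It commutes with $P$, and
$\Psi_\mu^*\tL\Psi_\mu=\tL+\mu$. Hence $\Psi_\mu^*A(w)\Psi_\mu=A(w-\mu)+\mu$
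for $w\in\C_+$. So the limit $A(\mu)$ exists for every real $\mu$, and
\[
 \Psi_\mu^*A(\mu)\Psi_\mu=A(0)+\mu,\qquad\Psi_\mu^*A_0\Psi_\mu=A_0+\mu .
\]
For $r\le t$ and any self-adjoint dilation $K$ of $A(\mu)$, the seminorm
$q_\mu^{r,t}(f)=\|(e^{itK}e^{-itA_0}-e^{irK}e^{-irA_0})f\|$ is at most $2\|f\|$
and satisfies
\[
 q_\mu^{r,t}(f)^2=2\|f\|^2
 -2\re\bigl(e^{-i(t-r)A(\mu)}e^{-irA_0}f,e^{-itA_0}f\bigr).
\]
Therefore $q_\mu^{r,t}(f)=q_0^{r,t}(\Psi_\mu^*f)$. For
$f_\delta=\delta^{-1}\int_0^\delta\Psi_\mu^*f\,d\mu$,
Theorem~\ref{twovar}(ii) gives
\[
 q_0^{r,t}(f_\delta)\le\frac1\delta\int_0^\delta q_\mu^{r,t}(f)\,d\mu
 \longrightarrow0,\qquad r,t\to\pm\infty .
\]
Since $f_\delta\to f$ as $\delta\to0$, we get $q_0^{r,t}(f)\to0$ for all
$f\in\sH$. Hence $q_\mu^{r,t}(f)\to0$ for all $f$ and $\mu$.
\end{proof}

\begin{rem}
No other choice of dilations can restore \eqref{diag} in this example. As in
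Remark~\ref{corners}, the upper left entry of $\tS_\mu$ is the scattering matrix
of $\{A(\mu),A_0\}$, which does not depend on the dilation. Its value at $\mu$
is $-1$, while the corresponding entry of $\tS(\mu)$ is $1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ATY} J.~Agler, R.~Tully-Doyle, N.\,J.~Young, Nevanlinna
representations in several variables, J.~Funct. Anal. 270 (2016), 3000--3046.

\bibitem{BSV} J.\,A.~Ball, C.~Sadosky, V.~Vinnikov, Scattering systems with
several evolutions and multidimensional input/state/output systems, Integral
Equations Operator Theory 52 (2005), 323--393.

\bibitem{BMN} J.~Behrndt, M.\,M.~Malamud, H.~Neidhardt, Scattering theory for
open quantum systems, arXiv:math-ph/0610088 (the numbering refers to this
version); published as Scattering theory for open quantum systems with finite
rank coupling, Math. Phys. Anal. Geom. 10 (2007), 313--358.

\bibitem{BMN17} J.~Behrndt, M.\,M.~Malamud, H.~Neidhardt, Scattering matrices
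and Dirichlet-to-Neumann maps, J.~Funct. Anal. 273 (2017), 1970--2025.

\bibitem{BNR} J.~Behrndt, H.~Neidhardt, J.~Rehberg, Block operator matrices,
optical potentials, trace class perturbations and scattering, WIAS Preprint
1076 (2005); Oper. Theory Adv. Appl. 175 (2007), 33--49.

\bibitem{B} M.\,Sh.~Birman, Perturbations of the continuous spectrum of a
singular elliptic operator by varying the boundary and the boundary conditions,
Vestnik Leningrad. Univ. 17 (1962), 22--55.

\bibitem{BS72} M.\,Sh.~Birman, M.\,Z.~Solomyak, Remarks on the spectral shift
function, J.~Soviet Math. 3 (1975), 408--419.

\bibitem{BS} M.\,Sh.~Birman, M.\,Z.~Solomyak, \emph{Spectral Theory of
Self-Adjoint Operators in Hilbert Space}, Reidel, Dordrecht, 1987.

\bibitem{GK} I.\,C.~Gohberg, M.\,G.~Krein, \emph{Introduction to the Theory of
Linear Nonselfadjoint Operators}, Amer. Math. Soc., Providence, 1969.

\bibitem{H} J.\,S.~Howland, Perturbation theory of dense point spectra,
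J.~Funct. Anal. 74 (1987), 52--80.

\bibitem{KS} M.~Krishna, P.~Stollmann, Direct integrals and spectral averaging,
arXiv:1011.1920.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics
III: Scattering Theory}, Academic Press, New York, 1979.

\bibitem{SNF} B.~Sz.-Nagy, C.~Foia\c{s}, \emph{Harmonic Analysis of Operators
on Hilbert Space}, North-Holland, Amsterdam, 1970.

\bibitem{Y} D.\,R.~Yafaev, \emph{Mathematical Scattering Theory: General
Theory}, Amer. Math. Soc., Providence, 1992.

\end{thebibliography}
\end{document}
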